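\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Poisson genericity in prescribed bases\\ and with prescribed intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda_b(x)$ be the set of $\lambda>0$ for which the real number $x$ is $\lambda$-Poisson generic in base $b$. This set is closed in $(0,\infty)$, and we show that there is no other constraint: every family of closed sets, one for each base, comes from a single $x$. In particular, in contrast with normality, a number can be Poisson generic in an arbitrary set of bases and in no others. We also answer, for the Borel hierarchy, two completeness questions of Becher, Jackson, Kwietniak and Mance.
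\end{abstract}

\section{Introduction}

A real number is normal in base $b$ if every word of length $k$ has frequency $b^{-k}$ in its base-$b$ expansion. The way this property depends on $b$ has long been understood. Normality in bases $b$ and $c$ is the same property when $b$ and $c$ are multiplicatively dependent, that is, powers of a common integer. Following work of Cassels~\cite{Cas} and his own, Schmidt~\cite{Sch} proved that this is the only relation: any set of bases closed under multiplicative dependence is the set of bases in which some number is normal. The corresponding problem for simple normality was solved in~\cite{BBS}.

We study the same problem for a finer notion of randomness, due to Rudnick. For $x\in[0,1)$ and $n\ge0$, let $W_n^{b,k}(x)$ be the word formed by the digits $n+1,\dots,n+k$ of $x$ in base $b$. For $\lambda>0$ and $j\ge0$, let
\[
Z_j^{b,k}(x,\lambda)=b^{-k}\,\#\bigl\{w : W_n^{b,k}(x)=w\text{ for exactly $j$ integers }0\le n<\lambda b^k\bigr\},
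\]
where $w$ ranges over the words of length $k$. The number $x$ is \emph{$\lambda$-Poisson generic} in base $b$ if
\[
\lim_{k\to\infty}Z_j^{b,k}(x,\lambda)=\pi_j(\lambda):=e^{-\lambda}\frac{\lambda^j}{j!}\qquad\text{for all }j\ge0 .
\]
Write $\Lambda_b(x)$ for the set of such $\lambda$. We call $x$ \emph{simply Poisson generic} in base $b$ if $1\in\Lambda_b(x)$, and \emph{Poisson generic} if $\Lambda_b(x)=(0,\infty)$.

The following results are known.
\begin{itemize}
\item Peres and Weiss proved that Lebesgue almost every number is Poisson generic in every base, and that simple Poisson genericity is strictly stronger than normality; see~\cite{Wei,ABM}.
\item Becher and Sac Himelfarb~\cite{BSH} constructed $\lambda$-Poisson generic numbers for one given $\lambda$ in one given base, with $\lambda\le\log2$ in base $2$.
\item Hochman and Paviato~\cite{HP} considered independent binary digits with bias $\log^{-t}n$ in place $n$. They showed that simple Poisson genericity holds almost surely for $t>1/2$ and fails for $0<t<1/2$.
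\item Becher, Jackson, Kwietniak and Mance~\cite{BJKM} proved that the set of numbers Poisson generic in one given base is $\boldsymbol\Pi^0_3$-complete. They left open the completeness of the set of numbers Poisson generic in all bases, and of the set of numbers that are $\lambda$-Poisson generic but not $\lambda'$-Poisson generic.
\end{itemize}

We are not aware of a published description of the possible sets $\Lambda_b(x)$, even for a single base. Two things are clear from the definition.
\begin{enumerate}[(i)]
\item The functions $Z_j^{b,k}(x,\cdot)$ are asymptotically equicontinuous, see~\eqref{eq:lip}. Hence $\Lambda_b(x)$ is closed in $(0,\infty)$.
\item Different statistics share their data. For even $k$, the quantities $Z_j^{b,k}(x,\lambda)$, $Z_j^{b,k-1}(x,b\lambda)$ and $Z_j^{b^2,k/2}(x,\lambda/2)$ are read from essentially the same initial segment of $x$, and the count of a word is essentially the sum of the counts of its extensions.
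\end{enumerate}
In view of (ii) and of the case of normality, one might expect implications between different intensities or between dependent bases. Our main result says that there are none beyond (i).

\begin{thm}\label{thm:main}
For each integer $b\ge2$, let $\Lambda_b$ be a relatively closed subset of $(0,\infty)$. Then there is $x\in(0,1)$ such that $\Lambda_b(x)=\Lambda_b$ for every $b\ge2$.
\end{thm}

Taking $\Lambda_b=(0,\infty)$ or $\Lambda_b=\{1\}$ gives the following.

\begin{cor}
For every set $S$ of bases there is a number that is simply Poisson generic in all bases, hence normal in all bases, and is Poisson generic in base $b$ exactly when $b\in S$.
\end{cor}

For instance, Poisson genericity in base $2$ neither implies nor follows from Poisson genericity in base $4$. It does not even follow from Poisson genericity in all other bases together.

Our construction depends continuously on its data, which lets us answer both questions of~\cite{BJKM} in the Borel hierarchy. The analogues of (a) and (b) below for normality were proved in~\cite{BHS} and~\cite{BS}.

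\begin{thm}\label{thm:borel}
\leavevmode
\begin{enumerate}[(a)]
\item The set of numbers Poisson generic in every base is $\boldsymbol\Pi^0_3$-complete.
\item The set of numbers Poisson generic in at least one base is $\boldsymbol\Sigma^0_4$-complete.
\item If $(b,\lambda)\ne(b',\lambda')$, then $\{x:\lambda\in\Lambda_b(x),\ \lambda'\notin\Lambda_{b'}(x)\}$ is complete for the class of differences of two $\boldsymbol\Pi^0_3$ sets.
\end{enumerate}
\end{thm}

\begin{remark}
We use the definition of Poisson genericity in~\cite{BSH,BJKM}. We make no claim about the stronger version that asks for convergence of a point process~\cite{Wei}, or about the effective form of Theorem~\ref{thm:borel}.
\end{remark}

The idea behind the proof comes from~\cite{HP}. When the digits are biased, the counts are governed by the likelihood ratio of a word under the biased and the uniform measure. A bias that preserves normality can still move this ratio away from $1$, and so change the limit law. For a product measure with small bias, the ratio is almost the same at neighboring word lengths, which makes it unsuitable for changing a single statistic. We use a Riesz product instead, whose factors depend on a whole window of digits and on the words seen so far. Its likelihood ratio equals $1$ on all words shorter than a chosen length, and on all longer words that have already appeared. M\"obius inversion then separates the multiplicatively dependent bases. The independent bases are protected by stretches of unbiased digits, together with Ridout's theorem. The use of theorems of Roth type to control the digits of powers goes back to Senge and Straus~\cite{SS}.

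Section~\ref{sec:setup} fixes notation. In Section~\ref{sec:perturb} we reduce Theorem~\ref{thm:main} to a statement about a single perturbation and construct the biased measure. That statement is proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:borel} in Section~\ref{sec:borel}.

\section{Setup and notation}\label{sec:setup}

We write $\N=\{1,2,\dots\}$, $\{t\}$ for the fractional part of $t$, $\|t\|$ for its distance to the nearest integer, and $\mu$ for the M\"obius function. Base-$b$ expansions do not end in an infinite string of the digit $b-1$.

Adding or deleting one term of the list $(W_n^{b,k}(x))_{n<\lambda b^k}$ changes $Z_j^{b,k}$ by at most $b^{-k}$. Thus
\begin{equation}\label{eq:lip}
|Z_j^{b,k}(x,\lambda)-Z_j^{b,k}(x,\lambda')|\le|\lambda-\lambda'|+b^{-k}.
\end{equation}
In particular, for a Poisson generic $x$ the convergence to $\pi_j(\lambda)$ is uniform on bounded sets of $\lambda$.

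Every base has a unique representation $b=a^s$ in which $a$ is not a perfect power. The bases multiplicatively dependent on $b$ are then the powers of $a$. Fix such $a$ and $s$, and write $x_1x_2\dots$ for the digits of $x$ in base $a$.

Let $K\ge3$, $d\mid s$ and $i\in\{1,2\}$. An occurrence of a word $u$ of length $K-2$ in $x_1\dots x_m$ is \emph{$d$-marked} if it is the central part of a block
\[
x_nx_{n+1}\dots x_{n+K+1}=00u00,\qquad 1\le n\le m-K-1,\quad n\equiv d\pmod s .
\]
Let $U_{d,i}(x,m)$ be the set of words $u$ of length $K-2$ that occur exactly $i$ times in $x_1\dots x_m$, with all occurrences $d$-marked. For fixed $x,m,K$ these sets are pairwise disjoint. They are the words on which we shall place the bias. The next lemma shows that there are many of them; its proof follows the annealed-to-quenched argument of~\cite{ABM,HP}.

\begin{lem}\label{lem:supply}
Almost every $x$ has the following property. For all $d$, $i$ and $\lambda>0$, if $m\sim s\lambda a^K$ as $K\to\infty$, then
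\[
a^{-K}|U_{d,i}(x,m)|\longrightarrow\rho_{b,i}(\lambda):=a^{-2}e^{-sa^2\lambda}\frac{(\lambda/a^2)^i}{i!}.
\]
\end{lem}

\begin{proof}
Increasing $m$ by one changes $|U_{d,i}(x,m)|$ by at most $2$. So it suffices to treat a fixed rational $\lambda$ and $m=\lfloor s\lambda a^K\rfloor$.

We use the Chen--Stein bound of~\cite[Theorem 2]{AGG}. Let $(I_\iota)$ be finitely many indicators, and suppose that $I_\iota$ is independent of $(I_{\iota'})_{\iota'\notin\Gamma_\iota}$, where $\iota\in\Gamma_\iota$. Then the total variation distance from $(I_\iota)$ to a family of independent Poisson variables with the same means is at most $4(S_1+S_2)$, where
\[
S_1=\sum_\iota\sum_{\iota'\in\Gamma_\iota}\E I_\iota\,\E I_{\iota'},\qquad
S_2=\sum_\iota\sum_{\iota'\in\Gamma_\iota\setminus\{\iota\}}\E[I_\iota I_{\iota'}].
\]

Let $x$ be uniform and fix $u$. At each position take two indicators, one for a $d$-marked occurrence of $u$ and one for an occurrence that is not $d$-marked. Let $\Gamma_\iota$ consist of the indicators whose position is within $K+1$ of that of $\iota$. Then $S_1=O(Ka^{-K})$. The two indicators at one position are never both $1$, and the words of length $K-2$ at two distinct positions agree with probability $a^{-(K-2)}$. Hence the average of $S_2$ over $u$ is also $O(Ka^{-K})$.

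The expected numbers of marked occurrences and of all occurrences do not depend on $u$, and they tend to $\lambda/a^2$ and $sa^2\lambda$. Summing over the $a^{K-2}$ words $u$ gives $a^{-K}\E|U_{d,i}|\to\rho_{b,i}(\lambda)$.

Changing one digit changes $|U_{d,i}|$ by at most $2(K+2)$. By McDiarmid's inequality~\cite{McD}, a deviation of $\epsilon a^K$ from the mean has probability at most $2\exp(-\epsilon^2a^{2K}/(2m(K+2)^2))$. This is summable in $K$, and the Borel--Cantelli lemma applies.
\end{proof}

Call $x\in(0,1)$ \emph{typical} if it is Poisson generic in every base, has the property in Lemma~\ref{lem:supply} for every base, and satisfies $\|c^nx\|\ge n^{-2}$ for every base $c$ and all large $n$. By the theorem of Peres and Weiss~\cite[Theorem 1]{ABM}, Lemma~\ref{lem:supply} and the Borel--Cantelli lemma, almost every number is typical. Typical numbers are irrational.

A \emph{bump} for the base $b=a^s$ is a $C^2$ function $\eta:[0,\infty)\to[0,\infty)$ that vanishes outside an interval $(\lambda_-,\lambda_+)$ with $\lambda_->0$, and satisfies
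\begin{equation}\label{eq:bump}
s(\lambda_+-\lambda_-)\le\frac\rho4,\qquad|\eta'|+2\eta\le\frac{\rho}{64a^2},\qquad\text{where }\rho=\min_{i=1,2}\rho_{b,i}(\lambda_-).
\end{equation}
Given $\lambda>0$ and a neighborhood of $\lambda$, some bump is positive at $\lambda$ and vanishes outside the neighborhood. If $\eta$ is a bump, so is $t\eta$ for $0\le t\le1$. Finally, put
\[
(v_0,v_1,v_2,v_3,\dots)=(1,-2,1,0,0,\dots).
\]

\section{Perturbing a single statistic}\label{sec:perturb}

The main step is to add a bump to the statistics of one base and one word length, leaving all the others almost unchanged.

\begin{prop}\label{prop:single}
Let $x$ be typical, $\eta$ a bump for the base $b$, $\epsilon>0$ and $B\ge2$. For every sufficiently large prime $k$ there is a typical $y$ with $|y-x|<\epsilon$ such that
\begin{equation}\label{eq:single}
\bigl|Z_j^{c,r}(y,\lambda)-Z_j^{c,r}(x,\lambda)-\1_{(c,r)=(b,k)}\,\eta(\lambda)v_j\bigr|\le\epsilon
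\end{equation}
for all bases $c\le B$, all $r\ge1$, all $j\le B$ and all $\lambda\le B$.
\end{prop}

Iterating it, we can add infinitely many bumps.

\begin{prop}\label{prop:many}
To each sequence $(b_i,\eta_i)_{i\ge1}$, where $\eta_i$ is a bump for the base $b_i$, one can assign a number $x\in(0,1)$ so that:
\begin{enumerate}[(a)]
\item $\lambda\in\Lambda_b(x)$ if and only if $\1_{b_i=b}\,\eta_i(\lambda)\to0$ as $i\to\infty$;
\item sequences with the same first $i$ terms are assigned numbers at distance at most $2^{1-i}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a typical $x^{(0)}$, and set $\epsilon_0=1$ and $k_0=0$. Suppose that the typical number $x^{(i-1)}$ has been chosen. Take $\epsilon_i\le\epsilon_{i-1}/2$ so small that the closed ball of radius $2\epsilon_i$ about $x^{(i-1)}$ lies in $(0,1)$, and $Z_j^{c,r}(\cdot,\lambda)$ is constant on it whenever $c,r,\lambda\le i$. This is possible because $x^{(i-1)}$ is irrational.

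Apply Proposition~\ref{prop:single} to $x^{(i-1)}$ with the data $b_i$, $\eta_i$, $\epsilon_i$ and $B=i+1$. It gives $k_i>k_{i-1}$ and a typical $x^{(i)}$. We make these choices depend only on the first $i$ terms of the sequence. The limit $x=\lim x^{(i)}$ satisfies $|x-x^{(i)}|\le2\epsilon_{i+1}\le2^{-i}$, which proves (b).

Put $\eta_{b,k}=\eta_i$ if $(b,k)=(b_i,k_i)$, and $\eta_{b,k}=0$ if there is no such $i$. Fix $b,j,\lambda$ and let $i\ge\max(b,j,\lambda)$. For each $k$ we have $Z_j^{b,k}(x,\lambda)=Z_j^{b,k}(x^{(i')},\lambda)$ when $i'$ is large. Summing~\eqref{eq:single} over the steps after the $i$th gives
\[
\bigl|Z_j^{b,k}(x,\lambda)-Z_j^{b,k}(x^{(i)},\lambda)-\eta_{b,k}(\lambda)v_j\bigr|\le2^{-i}\qquad\text{for }k>k_i .
\]
Now $x^{(i)}$ is Poisson generic and $i$ is arbitrarily large, so
\[
Z_j^{b,k}(x,\lambda)-\pi_j(\lambda)-\eta_{b,k}(\lambda)v_j\longrightarrow0\qquad\text{as }k\to\infty .
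\]
As $v_0\neq0$, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The open set $(0,\infty)\setminus\Lambda_b$ is a countable union of sets $\{\eta>0\}$ with $\eta$ a bump for $b$; we use the zero bump if it is empty. List all the resulting pairs $(b,\eta)$, each infinitely often, and apply Proposition~\ref{prop:many}. If $\lambda\in\Lambda_b$, every listed bump for $b$ vanishes at $\lambda$. If $\lambda\notin\Lambda_b$, one of them is positive at $\lambda$ and is repeated infinitely often.
\end{proof}

It remains to prove Proposition~\ref{prop:single}. We fix $x$, $b=a^s$ and $\eta$ until the end of Section~\ref{sec:conv}, and choose $y$ at random. All limits are taken as $k\to\infty$ through the primes. Implied constants may depend on $x$, $b$, $\eta$ and the other fixed parameters, but not on $k$.

\subsection{The biased measure}

Define
\begin{equation}\label{eq:g}
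g_0=-\eta'-\eta,\qquad g_1=\eta'+2\eta,\qquad g_2=-\eta,\qquad g_j=0\quad(j\ge3).
\end{equation}
Note that $g_0=-g_1-g_2$. Set
\[
K=sk,\qquad\ell=2K^2,\qquad m_q=2s\lfloor\lambda_-b^k/2\rfloor+4\ell q,\qquad\lambda_q=\frac{m_q}{sb^k}\qquad(q\ge0),
\]
so that $a^K=b^k$.

The first $m_0$ digits of $y$ in base $a$ are those of $x$. The remaining digits are produced in stages. \emph{Stage $q$} consists of the places $m_q+1,\dots,m_{q+1}$, and $\F_q$ is the $\sigma$-algebra generated by $y_1,\dots,y_{m_q}$. Let $m_q'=m_q+3\ell$. The \emph{active} positions of stage $q$ are the elements of
\[
E_q=\{n\equiv0\ (\mathrm{mod}\ 2s): m_q'<n\le m_{q+1}-K-1\}.
\]

Suppose that $y_1,\dots,y_{m_q}$ have been chosen. We define weights $\theta_q(u)$ on words of length $K-2$. If $\lambda_q\ge\lambda_+$, let $\theta_q=0$. Suppose $\lambda_q<\lambda_+$. A word can leave $U_{d,i}$ only by occurring again, so Lemma~\ref{lem:supply} and~\eqref{eq:bump} give, for large $k$,
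\[
|U_{d,i}(y,m_q)|\ge|U_{d,i}(x,m_0)|-(m_q-m_0)\ge\rho a^K/2 .
\]
Put
\begin{equation}\label{eq:theta}
\theta_q(u)=\frac{8a^{K+2}\mu(s/d)\,g_i(\lambda_q)}{|U_{d,i}(y,m_q)|}\qquad\text{for }u\in U_{d,i}(y,m_q),\quad d\mid s,\quad i\in\{1,2\},
\end{equation}
and $\theta_q(u)=0$ for all other $u$. By~\eqref{eq:bump}, $|\theta_q|\le1/4$.

Let $\chi(0)=1$, $\chi(1)=-1$, and $\chi=0$ on the other digits. For $n\in E_q$, let
\[
\phi_n=\1_{y_n=1}\;\chi(y_{n+1})\;\theta_q(y_{n+2}\dots y_{n+K-1})\;\chi(y_{n+K})\;\1_{y_{n+K+1}=1}.
\]
Given $\F_q$, we let the digits of stage $q$ have the density
\begin{equation}\label{eq:riesz}
\prod_{n\in E_q}(1+\phi_n)
\end{equation}
with respect to the uniform measure.

Active positions are at least $2$ apart, so the factors preceding $1+\phi_n$ do not involve the pair $(y_{n+K},y_{n+K+1})$. Moreover, $\phi_n$ has mean zero over this pair. Hence~\eqref{eq:riesz} is a probability density. Given all earlier digits, this pair has density $1+\phi_n\in[3/4,5/4]$, and each digit outside these pairs is uniform. In particular, the first $3\ell$ digits of the stage are uniform, and are independent of $\F_q$ and of the last $\ell$ digits jointly.

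\subsection{Likelihood ratios}

For an interval $I$ of places in stage $q$ and a word $w$ of length $|I|$, put
\[
P_I(w)=a^{|I|}\,\P(y_I=w\mid\F_q).
\]
This plays the role of the quantity $P_{j,k}$ in~\cite{HP}.

\begin{lem}\label{lem:ratio}
\leavevmode
\begin{enumerate}[(a)]
\item If $|I|<K$, then $P_I(w)=1$.
\item If $|I|>K$ and $w$ occurs in $y_1\dots y_{m_q}$, then $P_I(w)=1$.
\item Let $I=[n+1,n+K]$ and $w=\alpha u\beta$, with $\alpha,\beta$ digits. If $n\notin E_q$, then $P_I(w)=1$. If $n\in E_q$, then $P_I(w)=1+a^{-2}\chi(\alpha)\chi(\beta)\theta_q(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding~\eqref{eq:riesz}, we find that $P_I(w)-1$ is the sum, over nonempty $E\subseteq E_q$, of the uniform average of $\prod_{n\in E}\phi_n$ subject to $y_I=w$.

Let $n$ and $n'$ be the least and greatest elements of $E$. The product depends on $y_{n+1}$ only through the factor $\chi(y_{n+1})$, and on $y_{n'+K}$ only through $\chi(y_{n'+K})$. Since $\chi$ has mean zero, the term vanishes unless $I\supseteq[n+1,n'+K]$. This proves (a). It also proves (c), where only $E=\{n\}$ can contribute and the two indicators give the factor $a^{-2}$.

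In case (b), suppose that the term of $E$ is nonzero. Then $I$ contains $[n+1,n+K]$ and at least one of the places $n$ and $n+K+1$. So $w$ contains a word $1\alpha u\beta$ or $\alpha u\beta1$ with $\theta_q(u)\ne0$. But every occurrence of such a $u$ in $y_1\dots y_{m_q}$ has $00$ on both sides, so $w$ does not occur there.
\end{proof}

We also need a crude bound on concentration.

\begin{lem}\label{lem:frostman}
Let $\kappa=\log_a(6/5)$. For all $\xi\ge a^{m_0}$ and $\delta>0$ we have $\P(\|\xi y\|\le\delta)=O(\delta^\kappa)$, with an implied constant depending only on $a$.
\end{lem}

\begin{proof}
By the description following~\eqref{eq:riesz}, any value of a digit after place $m_0$ has conditional probability at most $5/(3a)\le5/6$, given the earlier digits. We may assume $\delta\le1/4$. Choose integers $m$ and $i$ with $a^{m-1}<\xi\le a^m$ and $a^{-i-1}<\delta\le a^{-i}$. In each $a$-adic interval of length $a^{-m}$, the set $\{\|\xi y\|\le\delta\}$ consists of at most two intervals, of length at most $2a\cdot a^{-m-i}$. It is therefore covered by $O(1)$ $a$-adic intervals of length $a^{-m-i}$, each of conditional probability at most $(5/6)^i$.
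\end{proof}

\section{Convergence of the count statistics}\label{sec:conv}

Fix a base $c$ and let $\sigma=\log_ac$. If $n=m_0/\sigma-O(K)$ is the largest integer with $c^na^{-m_0}<n^{-2}$, then $|c^nx-c^ny|<\|c^nx\|$ for large $k$, because $x$ is typical. Thus
\begin{equation}\label{eq:agree}
x\text{ and }y\text{ have the same first }m_0/\sigma-O(K)\text{ digits in base }c.
\end{equation}
The word lengths that matter are those with $c^r$ comparable to $a^K$. For these we prove the following.

\begin{prop}\label{prop:conv}
Fix $A,B\ge2$. Uniformly over $r$ with $A^{-1}\le c^r/a^K\le A$,
\[
\E\sup_{j\le B,\ \lambda\le B}\bigl|Z_j^{c,r}(y,\lambda)-\pi_j(\lambda)-\1_{(c,r)=(b,k)}\,\eta(\lambda)v_j\bigr|\longrightarrow0 .
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
There is $m_*=O(a^K)$ such that the digits of $y$ after place $m_*$ are uniform and independent of all other digits. So $y$ has an absolutely continuous law and is almost surely typical. Also $|y-x|\le a^{-m_0}\to0$. It suffices to show, for each fixed $c\le B$, that with probability tending to $1$ the bound~\eqref{eq:single} holds for all $r$, all $j\le B$ and all $\lambda\le B$. Let $A$ be a large constant.

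If $c^r<a^K/A$, then by~\eqref{eq:agree} the statistics of $x$ and $y$ are equal for $\lambda\le B$, provided $A$ is large enough.

Over the remaining $r$, which tend to infinity with $k$, we have $Z_j^{c,r}(x,\lambda)-\pi_j(\lambda)\to0$ uniformly in $j,\lambda\le B$. The range $A^{-1}\le c^r/a^K\le A$ contains boundedly many $r$, and these are covered by Proposition~\ref{prop:conv}.

Suppose finally that $c^r>Aa^K$. Let $n_*=\lceil(m_*+K)/\sigma\rceil=O(a^K)$ and $y^*=\{c^{n_*}y\}$. The statistics of $y$ and $y^*$ differ by at most $2n_*/c^r$, which is below $\epsilon/3$ if $A$ is large. Given its first $m_*$ digits, $y$ is uniform on an interval of length $a^{-m_*}$. Hence the law of $y^*$ is within $a^{-K}$ of Lebesgue measure in total variation. Almost every number is Poisson generic in base $c$. So, with probability tending to $1$, we have $|Z_j^{c,r}(y^*,\lambda)-\pi_j(\lambda)|\le\epsilon/3$ simultaneously for all these $r$ and all $j,\lambda\le B$.
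\end{proof}

The rest of this section proves Proposition~\ref{prop:conv}.

\subsection{A general lemma on occupancy}

The next lemma is an instance of the differential equation method of Kurtz and Wormald~\cite{Kur,Wor}. We include the proof.

Let $\mathcal W$ be a set of $M$ elements and $(\F_q)$ a filtration. Let $0\le n_0<\dots<n_Q\le TM$ be integers. Put $t_q=n_q/M$ and $G_q=\{n_q,\dots,n_{q+1}-1\}$, and assume $|G_q|\le\Delta\le M$. For $0\le n<n_Q$, let $V_n$ be a random element of $\mathcal W$, which is deterministic if $n<n_0$ and $\F_{q+1}$-measurable if $n\in G_q$. Define
\[
L_q(w)=\#\{n<n_q:V_n=w\},\qquad z_j(q)=M^{-1}\#\{w:L_q(w)=j\},
\]
and let $D_q=|G_q|-\#\{V_n:n\in G_q\}$ count the repetitions within $G_q$.

\begin{lem}\label{lem:ode}
Let $\zeta_j,\gamma_j$, for $0\le j\le B$, be Lipschitz functions on $[0,T]$ with
\begin{equation}\label{eq:ode}
\zeta_j'=(\zeta_{j-1}+\gamma_{j-1})-(\zeta_j+\gamma_j),\qquad\zeta_{-1}=\gamma_{-1}=0 .
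\end{equation}
Put $f(q)=\sum_{j\le B}|z_j(q)-\zeta_j(t_q)|$, and
\begin{align*}
\mathcal D&=\frac1M\sum_{q<Q}\E D_q,\\
\mathcal E&=\frac1M\sum_{j\le B}\sum_{q<Q}\E\Bigl|\sum_{n\in G_q}\P\bigl(L_q(V_n)=j\mid\F_q\bigr)-|G_q|\bigl(z_j(q)+\gamma_j(t_q)\bigr)\Bigr| .
\end{align*}
Then
\[
\E\max_{q\le Q}f(q)\le C\bigl(f(0)+\mathcal D+\mathcal E+\sqrt{\Delta/M}\bigr),
\]
where $C$ depends only on $B$, $T$ and the Lipschitz constants.
\end{lem}

\begin{proof}
Let $H_j(q)=\#\{n\in G_q:L_q(V_n)=j\}$ and $H_{-1}=0$. We claim that
\[
\bigl|M\bigl(z_j(q+1)-z_j(q)\bigr)-\bigl(H_{j-1}(q)-H_j(q)\bigr)\bigr|\le3D_q .
\]
Indeed, an element of $\mathcal W$ hit at most once during $G_q$ contributes equally to the two terms. An element hit $i\ge2$ times contributes an error of at most $i+1\le3(i-1)$.

The variables $H_j(q)-\E[H_j(q)\mid\F_q]$ are martingale differences bounded by $|G_q|$. By Doob's inequality, the maximum of the absolute values of their partial sums has expectation at most $2(\sum_q|G_q|^2)^{1/2}\le2\sqrt{\Delta TM}$. Since $\zeta_j'$ is Lipschitz, we also have
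\[
\zeta_j(t_{q+1})-\zeta_j(t_q)=\frac{|G_q|}M\,\zeta_j'(t_q)+O\Bigl(\frac{|G_q|\Delta}{M^2}\Bigr).
\]
Sum these relations over the stages and use~\eqref{eq:ode}. For all $q\le Q$ we get
\[
f(q)\le R+2\sum_{p<q}(t_{p+1}-t_p)f(p),
\]
where $R$ is a random variable, not depending on $q$, with $\E R=O(f(0)+\mathcal D+\mathcal E+\sqrt{\Delta/M})$. The discrete Gronwall inequality gives $f(q)\le Re^{2T}$.
\end{proof}

We apply the lemma to the words of length $r$ in base $c$. Write $W_n=W_n^{c,r}$ and $M=c^r$. Then $M\asymp a^K$ and $r\sigma=K+O(1)$. Each word is assigned to the stage in which it ends: we take $n_q=\lfloor m_q/\sigma\rfloor-r+1$, so that
\[
G_q=\{n:m_q<(n+r)\sigma\le m_{q+1}\},\qquad|G_q|=4\ell/\sigma+O(1).
\]

If $(c,r)=(b,k)$, take $\zeta_j=\pi_j+\eta v_j$ and $\gamma_j=g_j$. Otherwise take $\zeta_j=\pi_j$ and $\gamma_j=0$. In the second case~\eqref{eq:ode} is the identity $\pi_j'=\pi_{j-1}-\pi_j$. In the first, \eqref{eq:g} gives
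\[
(\zeta_j+\gamma_j)_{j\ge0}=(\pi_0-\eta',\ \pi_1+\eta',\ \pi_2,\ \pi_3,\dots),
\]
and~\eqref{eq:ode} follows again.

If $(c,r)=(b,k)$ then $t_0\le\lambda_-$, so in both cases $\zeta_j=\pi_j$ on $[0,t_0]$. The range $\lambda\le t_0$ of Proposition~\ref{prop:conv} therefore follows from~\eqref{eq:agree} and the Poisson genericity of $x$. We may assume $t_0<B$. Let $Q$ be least with $t_Q\ge B$. Then we can take $T=B+1$ and $\Delta=O(K^2)$, and we have $Q=O(M/K^2)$.

Let $y^{[q]}$ be $y$ truncated after $m_q$ digits in base $a$. Set
\[
V_n=W_n(x)\quad(n<n_0),\qquad V_n=W_n(y^{[q+1]})\quad(n\in G_q).
\]
These variables have the required measurability, and $f(0)\to0$ because $x$ is Poisson generic.

They also differ little from the words of $y$. If $n\in G_q$ and $V_n\neq W_n(y)$, then a multiple of $c^{-(n+r)}$ lies between $y^{[q+1]}$ and $y$. Hence $\|c^{n+r}y\|\le c^{n+r}a^{-m_{q+1}}$. By Lemma~\ref{lem:frostman}, the probabilities of these events, summed over $n\in G_q$, are bounded by a geometric series with sum $O(1)$. Together with~\eqref{eq:agree}, this gives
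\begin{equation}\label{eq:VW}
\E\,\#\{n<n_Q:V_n\ne W_n(y)\}=O(K+Q)=o(M).
\end{equation}
By~\eqref{eq:VW}, \eqref{eq:lip} and Lemma~\ref{lem:ode}, Proposition~\ref{prop:conv} will follow once we show that $\mathcal D\to0$ and $\mathcal E\to0$.

\subsection[Repetitions]{$\mathcal D\to0$}

Changing one of the $V_n$ changes $D_q$ by at most $1$. By~\eqref{eq:VW}, we may thus replace $V_n$ by $W_n(y)$. Stage $0$ contributes $O(\Delta/M)$ to $\mathcal D$.

Let $q\ge1$ and $n<n'$ in $G_q$. Then $\xi=c^{n'}-c^n\ge c^n\ge a^{m_0}$, and $W_n(y)=W_{n'}(y)$ implies $\|\xi y\|\le1/M$. By Lemma~\ref{lem:frostman}, this has probability $O(M^{-\kappa})$. There are $O(M\Delta)$ such pairs in total, so $\mathcal D=O(\Delta M^{-\kappa})+o(1)\to0$.

\subsection[Dependent bases]{$\mathcal E\to0$ for dependent bases}

Suppose that $c=a^\sigma$ with $\sigma\in\N$, and identify words of length $r$ in base $c$ with words of length $K'=\sigma r$ in base $a$. Now $V_n=W_n(y)$, and $L_q(w)$ is the number of occurrences of $w$ in $y_1\dots y_{m_q}$ that start just after a multiple of $\sigma$. For all but $O(K)$ of the $n\in G_q$, the interval $I=[\sigma n+1,\sigma n+K']$ lies in stage $q$. For such $n$,
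\[
\P(L_q(V_n)=j\mid\F_q)-z_j(q)=M^{-1}\sum_{w:\,L_q(w)=j}\bigl(P_I(w)-1\bigr).
\]
Denote this quantity by $e_j(n)$.

If $K'<K$, then $e_j(n)=0$ by Lemma~\ref{lem:ratio}(a). If $K'>K$, then $e_j(n)=0$ for $j\ge1$ by Lemma~\ref{lem:ratio}(b), since the words in the sum have already occurred. As $\sum_{j\ge0}e_j(n)=0$, also $e_0(n)=0$.

Let $K'=K$. Then $\sigma$ divides $sk$, and $k$ is a large prime, so $\sigma\mid s$. By Lemma~\ref{lem:ratio}(c), $e_j(n)=0$ unless $\sigma n\in E_q$. Suppose that $\sigma n\in E_q$, and let $u\in U_{d,i}(y,m_q)$. Then
\[
L_q(0u0)=i\,\1_{\sigma\mid d},\qquad L_q(0u1)=L_q(1u0)=L_q(1u1)=0 .
\]
The signs $\chi(\alpha)\chi(\beta)$ of these four words are $+,-,-,+$. So $u$ contributes
\[
a^{-K-2}\,\theta_q(u)\,\1_{\sigma\mid d}\,(\1_{j=i}-\1_{j=0})
\]
to $e_j(n)$. Summing over $u$ with the help of~\eqref{eq:theta}, we obtain
\[
e_j(n)=8\sum_{d:\ \sigma\mid d\mid s}\mu(s/d)\sum_{i=1}^2g_i(\lambda_q)(\1_{j=i}-\1_{j=0})=8\,\1_{\sigma=s}\,g_j(\lambda_q).
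\]
This formula also holds when $\lambda_q\ge\lambda_+$, since both sides are then zero.

Thus $e_j(n)$ vanishes unless $(c,r)=(b,k)$. In that case each active position equals $sn$ for exactly one $n\in G_q$. Moreover $8|E_q|=|G_q|+O(K)$ and $\lambda_q=t_q+O(K/M)$. In all cases, therefore,
\[
\sum_{n\in G_q}\P(L_q(V_n)=j\mid\F_q)=|G_q|\bigl(z_j(q)+\gamma_j(t_q)\bigr)+O(K),
\]
and $\mathcal E=O(QK/M)=O(1/K)$.

\subsection[Independent bases]{$\mathcal E\to0$ for independent bases}

Suppose that $c$ and $a$ are multiplicatively independent, so that $\gamma_j=0$. We show that for most $n\in G_q$ the unbiased digits of stage $q$ are enough to make $V_n$ almost uniform.

Let $H=a^{2K}$, and put $\alpha_n=c^na^{-m_q'}$ for $n\in G_q$. Call $n$ \emph{regular} if
\[
\|h\alpha_n\|\ge H^2a^{-3\ell}\qquad\text{for all integers }1\le h\le H .
\]
Let $F$ be the integer whose digits are the first $3\ell$ digits of stage $q$. It is uniform on $\{0,\dots,a^{3\ell}-1\}$, and $c^ny^{[q+1]}=F\alpha_n+Y$, where $F$ is independent of $(\F_q,Y)$. For regular $n$ and $1\le h\le H$, summing a geometric series gives
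\[
\bigl|\E\bigl[\exp(2\pi ih\,c^ny^{[q+1]})\mid\F_q\bigr]\bigr|\le\frac1{2a^{3\ell}\|h\alpha_n\|}\le H^{-2}.
\]
By the Erd\H os--Tur\'an inequality, the conditional probability that $\{c^ny^{[q+1]}\}$ lies in a given interval differs from the length of the interval by $O(1/H)$. Summing over at most $M$ words, we get
\[
\P(L_q(V_n)=j\mid\F_q)=z_j(q)+O(M/H)=z_j(q)+O(a^{-K}).
\]
So $\mathcal E\to0$ follows from the next lemma.

\begin{lem}\label{lem:regular}
Only $o(M)$ of the integers $n\in G_0\cup\dots\cup G_{Q-1}$ are not regular.
\end{lem}

We use Ridout's theorem~\cite{Rid} in the following form; see also~\cite[\S6.2]{BG}. Let $\mathcal S$ be a finite set of primes, and let $X^*$ denote the largest divisor of $X\in\N$ with no prime factor in $\mathcal S$. For every $\tau>0$ there is $C_\tau>0$ such that
\begin{equation}\label{eq:ridout}
\Bigl|\frac XY-1\Bigr|\ge\frac{C_\tau}{X^*\,Y^*\max(X,Y)^\tau}\qquad\text{for all distinct }X,Y\in\N .
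\end{equation}
Coprimality is not needed here, since cancelling a common factor only increases the right side.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $n\in G_q$. If $m_q+4K\le n\sigma\le m_q'-3K$, then $H^2a^{-3\ell}\le h\alpha_n\le1/2$ for $1\le h\le H$, so $n$ is regular. Apart from $O(K)$ values per stage, the other $n\in G_q$ satisfy $m_q'\le n\sigma\le m_{q+1}$, that is, $1\le\alpha_n\le a^\ell$. Call stage $q$ \emph{resonant} if one of these is not regular. In that case there are $n\in G_q$ and integers $h,p$ with
\[
1\le h\le H,\qquad1\le p\le2Ha^\ell,\qquad\Bigl|\frac{h\alpha_n}p-1\Bigr|<a^{4K-3\ell}.
\]

Fix $R\in\N$. Suppose that the stages $q<\tilde q\le q+R$ are both resonant, with data $(n,h,p)$ and $(\tilde n,\tilde h,\tilde p)$. Dividing one approximation by the other, we find that
\[
X=\tilde h\,p\,c^{\tilde n-n},\qquad Y=h\,\tilde p\,a^{4\ell(\tilde q-q)}
\]
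satisfy $|X/Y-1|\le4a^{4K-3\ell}$. Let $\mathcal S$ be the set of primes dividing $ac$. For large $k$,
\[
X^*Y^*\le h\tilde hp\tilde p\le4a^{8K+2\ell},\qquad\max(X,Y)\le a^{6\ell R}.
\]
If $X\ne Y$, then~\eqref{eq:ridout} with $\tau=1/(12R)$ gives $|X/Y-1|\ge\frac14C_\tau a^{-8K-5\ell/2}$. Since $\ell=2K^2$, this is impossible for large $k$. So $X=Y$.

Comparing the exponents of each prime $\wp$ in $X$ and $Y$, we obtain
\[
\bigl|(\tilde n-n)\operatorname{ord}_\wp(c)-4\ell(\tilde q-q)\operatorname{ord}_\wp(a)\bigr|\le\log_2(2H^2a^\ell)=O(\ell).
\]
The vectors $(\operatorname{ord}_\wp(c))_\wp$ and $(\operatorname{ord}_\wp(a))_\wp$ are linearly independent, because $a$ and $c$ are multiplicatively independent. It follows that $\tilde q-q\le C_0$, where $C_0$ depends only on $a$ and $c$.

Hence, for large $k$, any $R$ consecutive stages include at most $C_0+1$ resonant ones. The number of irregular $n$ is then at most
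\[
O(QK)+(C_0+1)(Q/R+1)\Delta=O(M/R)+o(M),
\]
with an implied constant independent of $R$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

This completes the proof of Proposition~\ref{prop:conv}, and with it those of Proposition~\ref{prop:single} and Theorem~\ref{thm:main}.

\section{Completeness}\label{sec:borel}

A set is \emph{complete} for a class if it belongs to the class, and every subset of $\N^\N$ in the class is its preimage under a continuous map. We use the fact that
\[
\mathcal C=\{z\in\N^\N:z(i)\to\infty\}
\]
is $\boldsymbol\Pi^0_3$-complete~\cite[\S23.A]{Kec}.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Rational numbers are not $\lambda$-Poisson generic in any base. On the irrationals, which form a $G_\delta$ set, each function $Z_j^{b,k}(\cdot,\lambda)$ is continuous. So $\{x:\lambda\in\Lambda_b(x)\}$ is $\boldsymbol\Pi^0_3$. Since $\Lambda_b(x)$ is closed, Poisson genericity can be tested on rational $\lambda$. Thus the three sets belong to the stated classes.

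For hardness, suppose that for each $p\in\N$ we are given a base $b_p$ and a bump $\eta_p$ for it. Fix an enumeration of the pairs $(p,i)\in\N^2$. Given $\mathbf z=(z_p)_{p\ge1}\in(\N^\N)^\N$, list the pairs $(b_p,\eta_p/z_p(i))$ in that order, and let $x(\mathbf z)$ be the number assigned to this list by Proposition~\ref{prop:many}. By part (b) of that proposition, $\mathbf z\mapsto x(\mathbf z)$ is continuous.

First take $b_p=p+1$ and $\eta_p\neq0$. By Proposition~\ref{prop:many}(a), $x(\mathbf z)$ is Poisson generic in base $p+1$ exactly when $z_p\in\mathcal C$. Let $A_1,A_2,\dots$ be $\boldsymbol\Pi^0_3$ subsets of $\N^\N$, and write $A_p=f_p^{-1}(\mathcal C)$ with $f_p$ continuous. Consider the continuous map
\[
\Phi(\omega)=x\bigl((f_p(\omega))_{p\ge1}\bigr).
\]
Then $\Phi(\omega)$ is Poisson generic in every base exactly when $\omega\in\bigcap_pA_p$, and in some base exactly when $\omega\in\bigcup_pA_p$. Every $\boldsymbol\Pi^0_3$ set is such an intersection and every $\boldsymbol\Sigma^0_4$ set is such a union. This proves (a) and (b).

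For (c), take $b_1=b$ and $b_2=b'$, with bumps satisfying $\eta_1(\lambda)>0$ and $\eta_2(\lambda')>0$. If $b=b'$, then $\lambda\ne\lambda'$, and we also require $\eta_1(\lambda')=\eta_2(\lambda)=0$. Let $\eta_p=0$ for $p\ge3$. Now $\lambda\in\Lambda_b(x(\mathbf z))$ exactly when $z_1\in\mathcal C$, and $\lambda'\in\Lambda_{b'}(x(\mathbf z))$ exactly when $z_2\in\mathcal C$. So the preimage under $\Phi$ of the set in (c) is $A_1\setminus A_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} N.~\'Alvarez, V.~Becher and M.~Mereb, Poisson generic sequences, \emph{Int. Math. Res. Not.} (2023), no.~24, 20970--20987.

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

\bibitem{BBS} V.~Becher, Y.~Bugeaud and T.~A.~Slaman, On simply normal numbers to different bases, \emph{Math. Ann.} 364 (2016), 125--150.

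\bibitem{BHS} V.~Becher, P.~A.~Heiber and T.~A.~Slaman, Normal numbers and the Borel hierarchy, \emph{Fund. Math.} 226 (2014), 63--77.

\bibitem{BJKM} V.~Becher, S.~Jackson, D.~Kwietniak and B.~Mance, The descriptive complexity of the set of Poisson generic numbers, arXiv:2305.10529.

\bibitem{BSH} V.~Becher and G.~Sac Himelfarb, A construction of a $\lambda$-Poisson generic sequence, \emph{Math. Comp.} 92 (2023), 1453--1466.

\bibitem{BS} V.~Becher and T.~A.~Slaman, On the normality of numbers to different bases, \emph{J. London Math. Soc.} 90 (2014), 472--494.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{Cas} J.~W.~S.~Cassels, On a problem of Steinhaus about normal numbers, \emph{Colloq. Math.} 7 (1959), 95--101.

\bibitem{HP} M.~Hochman and N.~Paviato, A threshold for Poisson behavior of non-stationary product measures, arXiv preprint, 2025.

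\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kur} T.~G.~Kurtz, Solutions of ordinary differential equations as limits of pure jump Markov processes, \emph{J. Appl. Probab.} 7 (1970), 49--58.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 148--188.

\bibitem{Rid} D.~Ridout, Rational approximations to algebraic numbers, \emph{Mathematika} 4 (1957), 125--131.

\bibitem{Sch} W.~M.~Schmidt, \"Uber die Normalit\"at von Zahlen zu verschiedenen Basen, \emph{Acta Arith.} 7 (1962), 299--309.

\bibitem{SS} H.~G.~Senge and E.~G.~Straus, PV-numbers and sets of multiplicity, \emph{Period. Math. Hungar.} 3 (1973), 93--100.

\bibitem{Wei} B.~Weiss, Poisson generic points, lecture, 2020.

\bibitem{Wor} N.~C.~Wormald, Differential equations for random processes and random graphs, \emph{Ann. Appl. Probab.} 5 (1995), 1217--1235.

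\end{thebibliography}
\end{document}
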